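\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremIntro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Existence of AdS$_5$ Solutions \\ for Mass-Deformed Generalised Conifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

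\begin{document}
\maketitle

\begin{abstract}
We construct supersymmetric AdS$_5$ solutions of type IIB supergravity which correspond to relevant superpotential deformations of toric Calabi--Yau cones. In particular, we prove that the solution predicted by Gabella and Sparks for the mass deformation of the generalised conifold $xy = z^mw^n$ exists whenever $n > m$ and $n/m$ is close enough to $1$.

We let the toric diagram vary through real values and cross the wall on which the superpotential is marginal. Near this wall, the supergravity equations reduce to a moment map equation in which the superpotential balances the Futaki invariant. The three-form flux grows like the square root of the distance to the wall.
\end{abstract}

\section{Introduction}

A theorem of Futaki, Ono and Wang \cite{FOW} provides Ricci-flat K\"ahler cone metrics on toric Calabi--Yau cones. Their Reeb field is determined by the volume minimisation of Martelli, Sparks and Yau \cite{MSY}. In complex dimension three, the link $S$ of such a cone gives a supersymmetric solution $\mathrm{AdS}_5 \times S$ of type IIB supergravity, dual to a superconformal field theory.

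A holomorphic function $f$ on the cone represents a deformation of the superpotential of this theory. It is called \emph{marginal} if its charge under the Reeb field is $3$, and \emph{relevant} if its charge is smaller. A relevant deformation is expected to lead to a new AdS$_5$ solution, whose Reeb field has moved so that $f$ has charge $3$. This solution carries three-form flux, and its geometry is generalised complex rather than K\"ahler \cite{GGPSW}. For $f = z^2$ on $\C^3$, it was found explicitly by Pilch and Warner \cite{PW}.

Gabella and Sparks \cite{GS} extended volume minimisation to this setting and raised the problem of proving existence results. They predicted an infinite family of solutions, dual to the mass deformations of the generalised conifolds
$$
Y_{m,n} = \{xy = z^mw^n\} \setminus \{0\} \subset \C^4, \qquad m < n.
$$
The mass term is the function $z^2$. For $m = 0$, these are quotients of the Pilch--Warner solution. To our knowledge, no member of the family with $m > 0$ had been constructed.

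An AdS$_5$ solution is described by a pair of pure spinors $(Z,T)$ on the cone, as we recall in Section \ref{SEC:Generalities}. In the Calabi--Yau case, $Z$ is the holomorphic volume form $\Omega$. Our first result is the following (Corollary \ref{COR:Conifolds} below).

\begin{theoremIntro}\label{THE:1}
There is $\delta_0 > 0$ with the following property. If $m,n$ are positive integers with $0 < \frac{n - m}{n + m} < \delta_0$, then $Y_{m,n}$ carries an AdS$_5$ solution with
$$
Z = \Omega + \varepsilon\,d(z^2), \qquad \varepsilon > 0,
$$
whose Reeb field gives charge $3/2$ to $z$ and $w$, and charge $3(m + n)/4$ to $x$ and $y$.
\end{theoremIntro}

The cone $Y_{m,n}$ has orbifold singularities along the $z$-axis and the $w$-axis, and the solution is smooth in the orbifold sense.

Theorem \ref{THE:1} is a case of a result on toric diagrams. Fix integers $a_1,\ldots,a_r \geq -1$ whose minimum and maximum are each attained twice. We call $\tau \in \R^r$ \emph{admissible} if the points $(a_i,\tau_i)$ are, in cyclic order, the vertices of a convex polygon with the origin in its interior. Let $(\bar\mu_1,\bar\mu_2)$ be the barycentre of the polar polygon
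$$
Q_\tau = \{\mu \in \R^2 \mid \ell_i(\mu) \geq 0 \textrm{ for all } i\}, \qquad \ell_i(\mu) = 1 + a_i\mu_1 + \tau_i\mu_2.
$$
We call $\tau$ \emph{rational} if the vectors $(1,a_i,\tau_i)$ generate a lattice. They then define a toric cone $Y_\tau$. We give it the Reeb field $(3,0,0)$, and we let $f$ be the monomial of weight $(1,1,0)$, which has charge $3$.

The condition $\bar\mu_2 = 0$ says that this Reeb field minimises the volume among those which give charge $3$ to both $\Omega$ and $f$. When it holds, $\bar\mu_1 < 0$ says that $f$ is relevant for the Ricci-flat metric. Our second result is Theorem \ref{THE:Existence} below.

\begin{theoremIntro}\label{THE:2}
Let $\tau^0$ be admissible, and assume that $Q_{\tau^0}$ has barycentre $0$. If $\tau$ is rational, close enough to $\tau^0$, and satisfies $\bar\mu_2 = 0$ and $\bar\mu_1 < 0$, then $Y_\tau$ carries an AdS$_5$ solution with $Z = \Omega + \varepsilon\,df$. Moreover, $\varepsilon/\sqrt{|\bar\mu_1|}$ has a positive limit when $\tau \rightarrow \tau^0$.
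\end{theoremIntro}

The closest earlier work concerns marginal deformations, for which the Reeb field does not move. Lunin and Maldacena \cite{LM} found the torus-invariant ones explicitly. Ashmore, Petrini, Tasker and Waldram \cite{APTW} argued for the existence of the others by a continuity argument in infinite dimensional geometric invariant theory. These constructions start from a Sasaki--Einstein metric with the same Reeb field. In Theorems \ref{THE:1} and \ref{THE:2}, the cone has no such metric, because its Futaki invariant does not vanish.

The proof has two parts. We first reduce the pure spinor equations to equations transverse to the Reeb field. Away from $\{f = 0\}$, they are a form of the system for three symplectic forms derived in \cite{GS}. We write them in variables which stay regular along $\{f = 0\}$, and which make sense for irrational $\tau$.

We then treat $\tau$ as a stability parameter. We solve the equations modulo a finite dimensional space, and then find a zero of the remaining moment map. This scheme is used by Sz\'ekelyhidi \cite{Sz} for constant scalar curvature K\"ahler metrics, and by Clarke--Tipler \cite{CT} and Delloque \cite{De} for Hermitian Yang--Mills connections near a wall, where the same square root appears. Apostolov, Pym and Streets \cite{APS} use a reduction of this type for Poisson deformations of K\"ahler--Einstein metrics, with a different equation. Our finite dimensional equation is the counterpart of the $D$-term equation of \cite{GKSTW}, shifted by the Futaki invariant.

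These results do not prove the whole prediction of Gabella and Sparks. Theorem \ref{THE:1} covers a positive proportion of the pairs $(m,n)$, but we do not compute $\delta_0$, and pairs far from the wall are not treated.

\section{Generalities about AdS$_5$ solutions and their transverse equations}\label{SEC:Generalities}

\subsection{The pure spinor equations}

We refer to \cite{Gu} for generalised complex geometry. On a six-dimensional manifold or orbifold $Y$, the bundle $TY \oplus T^*Y$ acts on forms by $(W + \gamma) \cdot \Phi = \iota_W\Phi + \gamma \wedge \Phi$. A non-degenerate complex pure spinor $\Phi$ defines a generalised almost complex structure $J_\Phi$, which has the annihilator of $\Phi$ as an eigenbundle. We write $|\Phi|^2$ for the absolute value of the Mukai pairing of $\Phi$ and $\overline\Phi$, normalised so that
$$
|\Omega|^2 = \frac{i}{8}\Omega \wedge \overline\Omega, \qquad |e^{b + i\varpi}|^2 = \frac{|\varpi^3|}{6},
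$$
for a $(3,0)$-form $\Omega$ and real $2$-forms $b,\varpi$.

An odd pure spinor $Z$ and an even one $T$ are \emph{compatible} if $J_Z$ and $J_T$ commute and $J_ZJ_T$ is definite. The positive operator $\mathcal G = \pm J_ZJ_T$ then defines a metric $g$ and a $2$-form $b$ by $\mathcal G(\iota_Wg) = W + \iota_Wb$. The warp factor $A$ and the dilaton $\phi$ are defined by
$$
e^{6A}|T|^2 = |Z|^2, \qquad e^{-2\phi}\vol_g = |T|^2.
$$
Let $\J$ be the Lie algebra action of $J_Z$ on forms, and let $d^J = [d,\J]$.

\begin{definition}\label{DEF:AdS}
Let $Y = \R_t \times S$, with $S$ a compact orbifold. An \emph{AdS$_5$ solution} is a compatible pair $(Z,T)$ on $Y$ such that
\begin{equation}\label{EQ:Susy}
dZ = 0, \qquad d(e^{2A}\Im T) = 0, \qquad dd^J\Re T = 0,
\end{equation}
and such that, with $E = \partial_t$,
\begin{equation}\label{EQ:Cone}
\Lie_EZ = 3Z, \quad \Lie_ET = 0, \quad \iota_Eg = e^{2A - 2t}dt, \quad \iota_Eb = 0, \quad \iota_Ed^J\Re T = 0.
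\end{equation}
\end{definition}

The equations (\ref{EQ:Susy}) are the conditions for supersymmetry of the warped product $e^{2A}g_{\R^{1,3}} + g$, together with the Bianchi identity for the Ramond--Ramond flux $d^J\Re T$ \cite{GMPT,To}. They are \cite[Equation (2.1)]{GS} with $\Omega_- = \overline Z$ and $\Omega_+ = -ie^{3A}T$. The conditions (\ref{EQ:Cone}) say that this metric is a warped product of AdS$_5$ and $S$, and that the fluxes are invariant under the isometries of AdS$_5$. Such a pair gives a solution of all the field equations of type IIB supergravity \cite{GMSW,GGPSW}. From now on, we only use Definition \ref{DEF:AdS}.

\subsection{The Poisson structure of a superpotential}\label{SUB:Poisson}

The rest of this section is local. Let $(Y,I)$ be a complex threefold with a holomorphic volume form $\Omega$, a holomorphic function $f$, and a nowhere vanishing real holomorphic vector field $E$, such that
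$$
\Lie_E\Omega = 3\Omega, \qquad E(f) = 3f.
$$
The Reeb field is $\xi = IE$. A form is \emph{basic} if it is invariant under $E$ and $\xi$ and killed by $\iota_E$ and $\iota_\xi$. Basic forms of degree at least $5$ vanish. A real function $t$ is \emph{radial} if $E(t) = 1$ and $\xi(t) = 0$. It defines a basic volume form
$$
V = e^{-6t}\iota_\xi\iota_E|\Omega|^2.
$$
We use the conventions $d^c = i(\dbar - \partial)$ and $\iota_{W_1 \wedge W_2} = \iota_{W_2}\iota_{W_1}$.

Let $\beta$ be the holomorphic bivector such that $\iota_\beta\Omega = df$, and let $P = 2i(\beta - \overline\beta)$. Both are invariant under $E$ and $\xi$. For a $1$-form $\gamma$ and a function $u$, we set
$$
X_\gamma = P(\cdot,\gamma), \qquad X_u = X_{du}, \qquad X = X_t.
$$

\begin{lemma}\label{LEM:Divergence}
If a vector field $W$ commutes with $E$ and $\xi$, then $\Lie_WV = (\operatorname{div}W - 6W(t))V$, where the divergence is taken with respect to $|\Omega|^2$. If $\gamma$ is invariant under $E$ and $\xi$, then
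$$
\Lie_{X_\gamma}V = (\iota_Pd\gamma + 6\gamma(X))V.
$$
In particular, $\Lie_XV = 0$.
\end{lemma}
\begin{proof}
The first formula follows from the definition of $V$. In coordinates where $\Omega = dz_1 \wedge dz_2 \wedge dz_3$, the bivector $\beta$ is the cyclic sum of the terms $(\partial_1f)\,\partial_2 \wedge \partial_3$. Hence $\sum_j \partial_j\beta^{jk} = 0$, which gives $\operatorname{div}X_\gamma = \iota_Pd\gamma$. Finally, $X_\gamma(t) = -\gamma(X)$ by skew-symmetry.
\end{proof}

The form
$$
Z = e^{\iota_\beta + \iota_{\overline\beta}}\Omega = \Omega + df
$$
is a closed pure spinor, with $|Z|^2 = |\Omega|^2$ and $\Lie_EZ = 3Z$. Let $\J_0$ act by $i(p - q)$ on $(p,q)$-forms. Conjugating $\J_0$ by $e^{\iota_\beta + \iota_{\overline\beta}}$ gives
$$
\J = \J_0 + \iota_P.
$$
Since $J_Z$ is integrable, $d^J$ has square zero and anticommutes with $d$, and $dd^J$ preserves $\ker\J$ \cite{Gu}. For a function $u$, we have
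\begin{equation}\label{EQ:Commutator}
[d^J,u] = [du \wedge{},\J] = v_u \cdot{}, \qquad \textrm{where } v_u = X_u + d^cu = -J_Z(du).
\end{equation}
In particular, if $d\psi = 0$ and $\J\psi = 0$, then $d^J(u\psi) = v_u \cdot \psi$.

\subsection{The transverse equations}

Let $t$ be radial and let $B$ be a real closed basic $2$-form. We set
\begin{equation}\label{EQ:Definitions}
\vartheta = d^ct + \iota_XB, \qquad \omega = \frac12 d\vartheta, \qquad s = \frac{\omega^2}{2V}, \qquad F = d^cs + \iota_{X_s}B + \iota_X\Lie_X\omega.
\end{equation}
Then $\vartheta(E) = 0$ and $\vartheta(\xi) = 1$, and $\omega$, $s$ and $F$ are basic. When $s > 0$, we set $\rho = s^{-1/2}$ and
\begin{equation}\label{EQ:T}
T = s\exp\left(B - \rho^2dt \wedge \iota_X\omega + i\rho(\omega + dt \wedge \vartheta)\right).
\end{equation}

\begin{proposition}\label{PRO:Reduction}
Assume that $s > 0$ and that
\begin{equation}\label{EQ:B}
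B^{0,2} = \iota_\beta\left(\tfrac12 B^2 - V\right).
\end{equation}
Then $J_Z$ and $J_T$ commute, and
\begin{equation}\label{EQ:Identity}
(dF)^{0,2} = \iota_\beta(B \wedge dF).
\end{equation}
If moreover $dF = 0$ and $J_ZJ_T$ is definite, then $(Z,T)$ satisfies (\ref{EQ:Susy}) and (\ref{EQ:Cone}).
\end{proposition}
\begin{proof}
Write $v = v_t$. It is a null vector, since $J_Z$ is orthogonal. For any form $\Phi$, we have $v \cdot (e^B\Phi) = e^B(\iota_X\Phi + \vartheta \wedge \Phi)$.

\medskip
\noindent\textbf{Step 1:} The two structures commute.

The form $\psi = e^B(1 - V) = 1 + B + \psi_4$, where $\psi_4 = \frac12 B^2 - V$, is closed. By (\ref{EQ:B}) and its conjugate,
$$
\J_0B + \iota_P\psi_4 = 0, \qquad \iota_PB = 2i(\iota_\beta\iota_{\overline\beta} - \iota_{\overline\beta}\iota_\beta)\psi_4 = 0.
$$
Thus $\J\psi = 0$. It follows that $\chi = \frac12 dd^J(t\psi)$ is also closed and killed by $\J$. Since $\Lie_XV = 0$,
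$$
\chi = \tfrac12 d(v \cdot \psi) = \tfrac12 e^Bd(\vartheta - \iota_XV - \vartheta \wedge V) = e^B\omega.
$$
As $\rho^2\omega^2 = 2V$, we have $s\psi + i\rho^{-1}\chi = se^{B + i\rho\omega}$. Comparing with (\ref{EQ:T}), we obtain
\begin{equation}\label{EQ:T2}
T = (1 + i\rho\,dt \wedge v \cdot{})(s\psi + i\rho^{-1}\chi).
\end{equation}
We have $J_Z(dt) = -v$ and $J_Zv = dt$, and both vectors are null. Hence the operator $dt \wedge v \cdot{}$ commutes with $\J$, and $\J T = 0$. Therefore $J_Z$ preserves the annihilator of $T$.

By (\ref{EQ:T}), $T$ is pure, and
$$
|T|^2 = \tfrac12 s^2\rho^3dt \wedge \vartheta \wedge \omega^2 = \rho^{-3}dt \wedge \vartheta \wedge V = \rho^{-3}e^{-6t}|Z|^2.
$$
So $T$ is non-degenerate, $J_T$ commutes with $J_Z$, and $e^{2A} = \rho e^{2t}$.

\medskip
\noindent\textbf{Step 2:} The differential equations.

By (\ref{EQ:T2}),
$$
e^{2A}\Im T = e^{2t}(\chi + dt \wedge v \cdot \psi) = \tfrac12 d(e^{2t}v \cdot \psi)
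$$
is closed. Also $\Re T = s\psi - dt \wedge \zeta$, where $\zeta = v \cdot \chi = d^J(t\chi)$. Taking the commutator of $dd^J + d^Jd = 0$ with $t$ gives
$$
d^J(dt \wedge \zeta) + dt \wedge d^J\zeta = -d(v \cdot \zeta) - v \cdot d\zeta.
$$
Here $d^J\zeta = 0$, $v \cdot \zeta = 0$ and $d\zeta = e^B(\Lie_X\omega + 2\omega^2)$. Therefore
\begin{equation}\label{EQ:Flux}
d^J\Re T = v_s \cdot \psi + v \cdot d\zeta = e^B(F + F_3 + F_5),
\end{equation}
where
$$
F_3 = -\iota_{X_s}V + \vartheta \wedge \Lie_X\omega + 2\iota_X(\omega^2), \qquad F_5 = 2\vartheta \wedge \omega^2.
$$
We have $dF_5 = 4\omega^3 = 0$. By Lemma \ref{LEM:Divergence},
$$
dF_3 = -\Lie_{X_s}V + 3\Lie_X(\omega^2) = -6X(s)V + 6X(s)V = 0.
$$
Thus $dd^J\Re T = e^BdF = dF + B \wedge dF$. This form is killed by $\J$, and the $(0,2)$-part of that equation is (\ref{EQ:Identity}). If $dF = 0$, then (\ref{EQ:Susy}) holds.

\medskip
\noindent\textbf{Step 3:} The conditions (\ref{EQ:Cone}).

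The equalities $\Lie_ET = 0$ and $\iota_Ed^J\Re T = 0$ follow from (\ref{EQ:T}) and (\ref{EQ:Flux}). The vector $E + i\xi$ has type $(0,1)$, so it annihilates $Z$. By (\ref{EQ:T}), $\xi + i\rho\,dt$ annihilates $T$. Hence $\mathcal G(\rho\,dt) = \pm E$. The sign is $+$ because $\mathcal G$ is positive and $dt(E) > 0$. This means that $\iota_Eg = \rho\,dt = e^{2A - 2t}dt$ and $\iota_Eb = 0$.
\end{proof}

\section{Toric cones with real parameters}

\subsection{The cones as leaf spaces}

We keep the notation of the introduction. We fix an admissible $\tau^0$ such that $Q_{\tau^0}$ has barycentre $0$, and we take $\tau$ close to $\tau^0$. Let
$$
\widehat Y = \{z \in \C^r \mid \{i \mid z_i = 0\} \subset \{j,j + 1\} \textrm{ for some } j \in \mathbb Z/r\}.
$$
We identify $U \in \R^r$ with the vector field $\sum_i U^i\partial_{\theta_i}$, where $\theta_i = \arg z_i$. Let $\fn_\tau$ be the kernel of the map
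$$
\R^r \rightarrow \R^3, \qquad U \mapsto \sum_i U^i(1,a_i,\tau_i).
$$
We choose, smoothly in $\tau$, a basis of $\fn_\tau$ and preimages $\xi$, $U_1$, $U_2$ of $(3,0,0)$, $(0,1,0)$, $(0,0,1)$. We set $E = -I\xi$ and $\fl_\tau = \fn_\tau \oplus \R\xi$. Two consecutive vertices $(a_i,\tau_i)$ are linearly independent, so $\fl_\tau^\C$ acts locally freely on $\widehat Y$.

Let $\Omega$ be the contraction of $dz_1 \wedge \cdots \wedge dz_r$ with the basis of $\fn_\tau$, and let
$$
f = \prod_i z_i^{1 + a_i}.
$$
The local leaf spaces of $\fn_\tau^\C$ are complex threefolds. On them, $(\Omega,\varepsilon f,E)$ is as in Subsection \ref{SUB:Poisson} for every $\varepsilon \in \C$. The constructions of Section \ref{SEC:Generalities} are natural, so they agree on overlaps. From now on, $\beta$ is the bivector of $\varepsilon f$. Basic forms are the forms on $\widehat Y$ which are basic for $\fl_\tau^\C$, and radial functions are invariant under $\fn_\tau^\C$.

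The fields $U_1$ and $U_2$ preserve $\Omega$, and $U_1(f) = if$, $U_2(f) = 0$. When $\tau$ is rational, the leaf space of $\fn_\tau^\C$ is a toric orbifold. This is the cone $Y_\tau$, without its apex.

Let $\T \subset (S^1)^r$ be the kernel of the character $z^a = \prod_i z_i^{a_i}$. This group does not depend on $\tau$, and its Lie algebra is $\fl_\tau \oplus \R U_2$. Finally, let
$$
M_\tau = \{z \in \C^r \mid (|z_i|^2)_i = (\ell_i(\mu))_i \textrm{ for some } \mu \in Q_\tau\}, \qquad M = M_{\tau^0}.
$$

\begin{lemma}\label{LEM:Slice}
The compact manifold $M$ meets each orbit of $I\fl_\tau$ in $\widehat Y$ exactly once, and transversally.
\end{lemma}
\begin{proof}
The set $M_\tau$ is a level of the standard moment map of $\fl_\tau$, so it is a manifold transverse to $I\fl_\tau$. For $z \in \widehat Y$, the points of $M_\tau$ in the orbit of $z$ correspond to the critical points of the strictly convex function
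$$
U \mapsto \sum_i \left(\tfrac12 e^{2U^i}|z_i|^2 - U^i\right), \qquad U \in \fl_\tau.
$$
This function is proper. Indeed, choose $j$ such that $z_i \neq 0$ for $i \neq j,j + 1$, and suppose that $U \neq 0$ has $U^i \leq 0$ for these $i$. If $\mu$ is the vertex $\ell_j = \ell_{j + 1} = 0$, then $\sum_i U^i = \sum_i U^i\ell_i(\mu) < 0$.

Thus $\widehat Y \cong M_\tau \times \fl_\tau$, and $M_\tau$ is simply connected because $\widehat Y$ is. For $\tau$ close to $\tau^0$, $M$ is still transverse to $I\fl_\tau$. The projection $M \rightarrow M_\tau$ is then a covering, hence a diffeomorphism.
\end{proof}

The bundle $\D =TM \cap I(TM)$ has complex rank $2$, and $T\widehat Y = \D \oplus \fl_\tau^\C$ along $M$. Restriction to $\D$ therefore identifies $\T$-invariant basic forms with $\T$-invariant sections of $\Lambda^*\D^*$ over $M$. \emph{This space does not depend on $\tau$}, and the identification preserves products and types. The exterior derivative becomes a first order operator $d_\tau$, which differentiates along $\D$ and whose coefficients depend smoothly on $\tau$. From now on, all basic forms are $\T$-invariant.

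\subsection{Integration and the Futaki invariant}

Let $\kappa_1,\ldots,\kappa_{r - 2}$ be the $1$-forms on $M$ which vanish on $\D$ and are dual to our basis of $\fl_\tau$. For a basic $4$-form $\Psi$, we set
$$
\int \Psi = \int_M \kappa_1 \wedge \cdots \wedge \kappa_{r - 2} \wedge \Psi,
$$
with the orientation for which $\int V > 0$. The forms $d\kappa_j$ are basic, so $\int d\Xi = 0$ for every basic $3$-form $\Xi$. We can therefore integrate by parts.

\begin{lemma}\label{LEM:Barycentre}
Let $t$ be an $(S^1)^r$-invariant radial function, and let $\eta = d^ct$ and $\omega = \frac12 d\eta$. Then
$$
3\int \eta(U_j)\,\omega^2 = \bar\mu_j\int \omega^2, \qquad j = 1,2.
$$
\end{lemma}
\begin{proof}
Let $\mu_j = 3\eta(U_j)$. Modulo $\fn_\tau$, we have $\partial_{\theta_i} = \xi/3 + a_iU_1 + \tau_iU_2$. Hence $3\eta = \sum_i \ell_i(\mu)d\theta_i$ on $(\C^*)^r$. It follows that $\kappa_1 \wedge \cdots \wedge \kappa_{r - 2} \wedge \omega^2$ is a constant multiple of $d\mu_1 \wedge d\mu_2 \wedge d\theta_1 \wedge \cdots \wedge d\theta_r$.

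The function $\ell_i(\mu) = 3\eta(\partial_{\theta_i})$ vanishes where $z_i = 0$. So $\mu$ sends the $i$-th edge of the polygon $M/(S^1)^r$ into the line $\ell_i = 0$, and sends its vertices to those of $Q_\tau$. By Green's formula, the integrals of $d\mu_1 \wedge d\mu_2$ and $\mu_j\,d\mu_1 \wedge d\mu_2$ over this polygon equal those over $Q_\tau$.
\end{proof}

\begin{remark}
By \cite{MSY}, the volume of the Reeb field $3(1,y_1,y_2)$ is proportional to $\int_{Q_\tau}(1 + y \cdot \mu)^{-3}d\mu$. This function is strictly convex, and its gradient at $0$ is a negative multiple of $\bar\mu$. The charge of $f$ is $3(1 + y_1)$. If $\bar\mu_2 = 0$, then $0$ is the minimum on the line $y_1 = 0$, and the global minimum has $y_1 < 0$ exactly when $\bar\mu_1 < 0$. This is the interpretation given in the introduction.
\end{remark}

\subsection{The metric on the wall}

We use the theorem of Wang and Zhu \cite{WZ}, as extended by Legendre \cite{Le} to polytopes which need not be rational. Since $Q_{\tau^0}$ has barycentre $0$, it carries a K\"ahler--Einstein symplectic potential $u$ such that $u - \frac12\sum_i \ell_i\log\ell_i$ is smooth up to the boundary. Its Legendre transform
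$$
t_0(z) = \frac13\sup_{\mu \in Q_{\tau^0}}\Big(\sum_i \ell_i(\mu)\log|z_i| - u(\mu)\Big)
$$
is a smooth $(S^1)^r$-invariant radial function. After adding a constant to $t_0$, we have
$$
\omega_0 = \tfrac12 dd^ct_0 > 0, \qquad \omega_0^2 = 2V_0,
$$
where $V_0$ is the volume form of $t_0$. In particular, $\mathrm{Ric}(\omega_0) = 6\omega_0$. In the case needed for Theorem \ref{THE:1}, $t_0$ is explicit.

Hodge theory and the K\"ahler identities hold for basic forms \cite{EK}. All adjoints, the Green operator $G$, and the Laplacian $\Delta = d^*d$ on functions are those of $\tau^0$ and $\omega_0$. We view them as fixed operators on sections of $\Lambda^*\D^*$.

\begin{lemma}\label{LEM:Linear}
At $\tau^0$, the basic Dolbeault groups $H^{0,1}$ and $H^{0,2}$ vanish. The kernel of $\Delta - 12$ on $\T$-invariant functions is spanned by $h_j = d^ct_0(U_j)$, for $j = 1,2$.
\end{lemma}
\begin{proof}
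The vanishing follows from Bochner's formula, since the Ricci form is positive.

We have $dh_j = -2\iota_{U_j}\omega_0$, so $\Lie_{IU_j}\omega_0 = -\frac12 dd^ch_j$ and $\Lie_{IU_j}V_0 = \frac12(\Delta h_j)V_0$. Lemma \ref{LEM:Divergence} gives $\Lie_{IU_j}V_0 = 6h_jV_0$. Hence $\Delta h_j = 12h_j$.

Conversely, let $h$ be a complex function with $\Delta h = 12h$. By the Matsushima--Lichnerowicz identity, $W = \nabla^{1,0}h$ is transversally holomorphic. We may assume that $h$ transforms under $(S^1)^r$ by the character $z^{la}$, for some $l \in \mathbb Z$. Then $z^{-la}W$ is an invariant holomorphic field on the open orbit, so it is a constant element of $\C^r/\fl_{\tau^0}^\C$.

If $l = 0$, it follows that $h$ is a combination of $h_1$, $h_2$ and a constant, and the constant must vanish. If $l \neq 0$, our assumption on the $a_i$ gives an index $i$ such that $la_i = la_{i + 1} < 0$. On the transversal where all the other coordinates equal $1$, we have
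$$
W = (z_iz_{i + 1})^{la_i}(c_1z_i\partial_{z_i} + c_2z_{i + 1}\partial_{z_{i + 1}}).
$$
This is holomorphic only if $c_1 = c_2 = 0$, and then $h = 0$.
\end{proof}

For $\tau$ close to $\tau^0$, let $t_\tau$ be the radial function which agrees with $t_0$ on $M$. It exists by Lemma \ref{LEM:Slice}, and it is $(S^1)^r$-invariant. We set $\eta_\tau = d^ct_\tau$ and $\omega_\tau = \frac12 d\eta_\tau$. These objects depend smoothly on $\tau$.

\section{Analytic results near the wall}

\subsection{The perturbed slice}

Fix an integer $k \geq r + 10$, and let $H^k$ denote Sobolev spaces of $\T$-invariant sections over $M$. Let $\Pi$ be the $L^2$ projection on the orthogonal complement of $\operatorname{span}(1,h_1,h_2)$. Our unknowns are:
\begin{itemize}
\item a $(0,2)$-form $q \in H^{k + 3}$,
\item a real function $C \in H^{k + 1}$ of mean zero,
\item a real function $\varphi \in H^{k + 3}$ with $\Pi\varphi = \varphi$.
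\end{itemize}
Given $(\tau,\varepsilon)$ close to $(\tau^0,0)$, we set
$$
t = t_\tau + \varphi, \qquad \lambda = \dbar^*Gq, \qquad B = d_\tau(\lambda + \overline\lambda), \qquad R = F - d_\tau C,
$$
where $F$ is defined by (\ref{EQ:Definitions}). We want to solve (\ref{EQ:B}) and $R = 0$.

\begin{proposition}\label{PRO:Slice}
For $(\tau,\varepsilon)$ close to $(\tau^0,0)$, there is a unique small $(q,C,\varphi)$ such that
\begin{equation}\label{EQ:Slice}
B^{0,2} - \iota_\beta\left(\tfrac12 B^2 - V\right) = 0, \qquad d^*R = 0, \qquad \Pi(d^c)^*R = 0.
\end{equation}
It depends smoothly on $(\tau,\varepsilon)$, and has the following properties.
\begin{enumerate}
\item For $\sigma \in (S^1)^r$, the solution at $(\tau,\sigma^a\varepsilon)$ is the pull-back by $\sigma$ of the solution at $(\tau,\varepsilon)$.
\item At $\tau = \tau^0$, we have $q = -\iota_\beta V_0 + O(|\varepsilon|^2)$, and $C$ and $\varphi$ are $O(|\varepsilon|^2)$.
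\end{enumerate}
\end{proposition}
\begin{proof}
We have successively $B \in H^{k + 3}$, $X \in H^{k + 2}$, then $\omega,s \in H^{k + 1}$, and $R \in H^k$. All these spaces are algebras. The left-hand sides of (\ref{EQ:Slice}) therefore define a smooth map of $(\tau,\varepsilon,q,C,\varphi)$, with values in $H^{k + 3} \times H^{k - 1} \times \Pi H^{k - 1}$. Its second component has mean zero, and it vanishes at $(\tau^0,0,0,0,0)$.

At $(\tau^0,0)$, we have $P = 0$. Moreover $B^{0,2} = q$, because $H^{0,2} = 0$, and
$$
F = d^cs, \qquad s = e^{6\varphi}\frac{(\omega_0 + \frac12 dd^c\varphi)^2}{\omega_0^2}.
$$
On functions, $d^*d^c = (d^c)^*d = 0$ and $(d^c)^*d^c = \Delta$. The derivative in the unknowns is thus
$$
(q,C,\varphi) \mapsto \left(q,\ -\Delta C,\ -\tfrac12\Delta(\Delta - 12)\varphi\right).
$$
It is an isomorphism by Lemma \ref{LEM:Linear}, and the implicit function theorem applies.

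Pull-back by $\sigma$ multiplies $\beta$ by $\sigma^a$ and preserves all the other data in (\ref{EQ:Slice}). The first property follows by uniqueness.

When $\tau = \tau^0$ and the unknowns vanish, the left-hand sides of (\ref{EQ:Slice}) are $-\iota_\beta V_0$, $O(|\varepsilon|^2)$ and $O(|\varepsilon|^2)$, because $F = \iota_X\Lie_X\omega_0$. This gives the second property.
\end{proof}

For this solution, we define the obstructions
$$
\nu_j(\tau,\varepsilon) = \int R(U_j)V, \qquad j = 1,2.
$$

\begin{lemma}\label{LEM:Vanishing}
For $(\tau,\varepsilon)$ close enough to $(\tau^0,0)$, we have $R = 0$ if and only if $\nu_1 = \nu_2 = 0$.
\end{lemma}
\begin{proof}
Consider the following operator, from real $1$-forms of class $H^1$ to $L^2 \times \R^2$:
$$
\gamma \mapsto \left(d^*\gamma,\ \Pi(d^c)^*\gamma,\ (d_\tau\gamma)^{0,2} - \iota_\beta(B \wedge d_\tau\gamma),\ \int\gamma(U_1)V,\ \int\gamma(U_2)V\right).
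$$
By (\ref{EQ:Slice}) and (\ref{EQ:Identity}), it sends $R$ to $(0,0,0,\nu_1,\nu_2)$. It depends continuously on $(\tau,\varepsilon)$ in operator norm. It is therefore enough to show that it is bounded from below at $(\tau^0,0)$.

At this point, up to finite rank terms, it is the elliptic operator $\dbar^* \oplus \dbar$ on $\gamma^{0,1}$. So we only need to prove injectivity. Let $\gamma$ be in the kernel. Since $H^{0,1} = 0$, we can write $\gamma = du + d^ch$. The first two components give $du = 0$ and, up to a constant, $h = d^ct_0(U)$ for some $U \in \operatorname{span}(U_1,U_2)$. The last two give
$$
0 = \int d^ch(U)V_0 = 2\int\omega_0(U,IU)V_0.
$$
Hence $U = 0$ and $\gamma = 0$.
\end{proof}

\subsection{The moment map identity}

The next formula is exact. It writes each obstruction as the Futaki invariant plus terms which are linear in the infinitesimal action of $U_j$. Let $\alpha = \vartheta - \eta_\tau = d^c\varphi + \iota_XB$, which is a basic $1$-form.

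\begin{proposition}\label{PRO:Moment}
With $U = U_j$, we have
\begin{align}
\nu_j = \bar\mu_j\int\omega_\tau^2 & - \int s\,\iota_P(\Lie_UB)\,V + \int\omega(X,[U,X])\,V \nonumber\\
& + \frac12\int\alpha \wedge \Lie_U\alpha \wedge (3\omega_\tau + d\alpha) - 6\int C\,U(\varphi)\,V. \label{EQ:Moment}
\end{align}
\end{proposition}
\begin{proof}\

\noindent\textbf{Step 1:} Integration of the four terms of $R$.

The fields $U$ and $IU$ preserve $\Omega$. By Lemma \ref{LEM:Divergence},
$$
\Lie_UV = -6U(\varphi)V, \qquad \Lie_{IU}V = 6\,d^ct(U)V.
$$
Since $2sV = \omega^2$, we obtain
$$
-\int dC(U)V = -6\int C\,U(\varphi)V, \qquad \int d^cs(U)V = \int s\,\Lie_{IU}V = 3\int d^ct(U)\,\omega^2.
$$
Let $\gamma = \iota_UB$. Then $B(X_s,U) = X_\gamma(s)$ and $d\gamma = \Lie_UB$. The same lemma gives
$$
\int B(X_s,U)V = -\int s\,\Lie_{X_\gamma}V = -\int s\,\iota_P(\Lie_UB)V + 3\int B(X,U)\,\omega^2.
$$
Finally, $(\Lie_X\omega)(X,U) = X(\omega(X,U)) + \omega(X,[U,X])$. The first term has zero integral against $V$, since $\Lie_XV = 0$. Summing, we get
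$$
\nu_j = 3\int\vartheta(U)\,\omega^2 - \int s\,\iota_P(\Lie_UB)V + \int\omega(X,[U,X])V - 6\int C\,U(\varphi)V.
$$

\noindent\textbf{Step 2:} Comparison with the invariant form $\eta_\tau$.

For $0 \leq u \leq 1$, let $\vartheta_u = \eta_\tau + u\alpha$ and $\varpi_u = \frac12 d\vartheta_u$. By Cartan's formula, $d(\vartheta_u(U)) = u\Lie_U\alpha - 2\iota_U\varpi_u$. Integrating by parts,
\begin{align*}
\frac{d}{du}\int\vartheta_u(U)\,\varpi_u^2 & = \int\alpha(U)\,\varpi_u^2 + \int\vartheta_u(U)\,d\alpha \wedge \varpi_u\\
& = \int\left(\alpha(U)\,\varpi_u^2 + 2\iota_U\varpi_u \wedge \alpha \wedge \varpi_u\right) + u\int\alpha \wedge \Lie_U\alpha \wedge \varpi_u.
\end{align*}
The expression in parentheses is $\iota_U(\alpha \wedge \varpi_u^2)$, which vanishes for degree reasons. We integrate in $u$ and apply Lemma \ref{LEM:Barycentre} at $u = 0$. This gives
$$
3\int\vartheta(U)\,\omega^2 = \bar\mu_j\int\omega_\tau^2 + \frac12\int\alpha \wedge \Lie_U\alpha \wedge (3\omega_\tau + d\alpha),
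$$
and (\ref{EQ:Moment}) follows.
\end{proof}

\subsection{Zeros of the moment map}

\begin{proposition}\label{PRO:Expansion}
For real $\varepsilon$, we have
$$
\nu_1 = \left(\bar\mu_1 + \varepsilon^2K(\tau,\varepsilon)\right)\int\omega_\tau^2, \qquad \nu_2 = \bar\mu_2\int\omega_\tau^2,
$$
where $K$ is smooth and $K(\tau^0,0) > 0$.
\end{proposition}
\begin{proof}
The field $U_2$ belongs to the Lie algebra of $\T$, so it preserves $B$, $X$, $\alpha$ and $\varphi$. The formula for $\nu_2$ then follows from (\ref{EQ:Moment}).

By the first property in Proposition \ref{PRO:Slice}, $U_1$ also preserves them when $\varepsilon = 0$, and $\nu_1$ is even in $\varepsilon$. Taylor's formula gives the expression for $\nu_1$, with $K$ smooth.

It remains to compute $K(\tau^0,0)$. Take $\tau = \tau^0$. By the second property in Proposition \ref{PRO:Slice}, $B$ and $X$ are $O(\varepsilon)$, while $\varphi$, $C$, $\alpha$ and $s - 1$ are $O(\varepsilon^2)$. The second line of (\ref{EQ:Moment}) is thus $O(\varepsilon^4)$. Since $\Lie_{U_1}\beta = i\beta$, we have
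$$
\Lie_{U_1}B = -i\iota_\beta V_0 + i\iota_{\overline\beta}V_0 + O(\varepsilon^2), \qquad [U_1,X] = IX + O(\varepsilon^2).
$$
Using $P = 2i(\beta - \overline\beta)$, we deduce that
$$
\nu_1(\tau^0,\varepsilon) = \int\left(4\iota_\beta\iota_{\overline\beta}V_0 + \omega_0(X,IX)\right)V_0 + O(\varepsilon^3).
$$
At a given point, choose transverse coordinates in which $\omega_0 = \frac i2\sum_j dy_j \wedge d\overline y_j$. If the transverse part of $\beta$ is $c\,\partial_{y_1} \wedge \partial_{y_2}$, then $4\iota_\beta\iota_{\overline\beta}V_0 = |c|^2$. Both terms of the integrand are therefore non-negative. Moreover, $c$ is linear in $\varepsilon$ and is non-zero where $\varepsilon f \neq 0$, because $\iota_\beta\iota_E\Omega = 3\varepsilon f$. Hence $K(\tau^0,0) > 0$.
\end{proof}

\begin{corollary}\label{COR:Zero}
There is $\varepsilon_0 > 0$ such that, for $\tau$ close enough to $\tau^0$, the equation $R = 0$ has a solution $\varepsilon \in (0,\varepsilon_0)$ if and only if $\bar\mu_2 = 0$ and $\bar\mu_1 < 0$. This solution is unique, and $\varepsilon^2/|\bar\mu_1| \rightarrow 1/K(\tau^0,0)$ when $\tau \rightarrow \tau^0$.
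\end{corollary}
\begin{proof}
For $\varepsilon_0$ small and $\tau$ close to $\tau^0$, the function $\varepsilon \mapsto \varepsilon^2K(\tau,\varepsilon)$ is strictly increasing on $[0,\varepsilon_0]$, and it is at least $\frac12\varepsilon^2K(\tau^0,0)$ there. Since $\bar\mu_1 \rightarrow 0$ when $\tau \rightarrow \tau^0$, the result follows from Lemma \ref{LEM:Vanishing} and Proposition \ref{PRO:Expansion}.
\end{proof}

\subsection{Existence results and convergence when $\tau \rightarrow \tau^0$}

The following statement contains Theorem \ref{THE:2}.

\begin{theorem}\label{THE:Existence}
Let $\tau$ be rational and close enough to $\tau^0$, with $\bar\mu_2 = 0$ and $\bar\mu_1 < 0$. Let $\varepsilon$ be given by Corollary \ref{COR:Zero}. Then $Z = \Omega + \varepsilon\,df$ and the $\T$-invariant form $T$ of (\ref{EQ:T}) are a smooth AdS$_5$ solution on the orbifold $Y_\tau$. Moreover,
$$
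\|\varphi\|_{H^{k + 3}} + \|B\|_{H^{k + 3}} = O\left(|\tau - \tau^0| + \sqrt{|\bar\mu_1|}\right).
$$
\end{theorem}
\begin{proof}
The bound follows from Proposition \ref{PRO:Slice} and Corollary \ref{COR:Zero}. Since $R = 0$, the form $F$ is closed.

We first prove smoothness. On a local leaf space of $\fl_\tau^\C$, the pair $(\lambda,\varphi)$ is of class $C^5$ and solves the system
$$
B^{0,2} = \iota_\beta\left(\tfrac12 B^2 - V\right), \qquad \dbar^*\lambda = 0, \qquad \omega_\tau \wedge dF = 0,
$$
which has smooth coefficients. The first two equations have order $1$ in $\lambda$ and order $0$ in $\varphi$. The last one has order at most $4$ in both. The Douglis--Nirenberg symbol is therefore block triangular. Its diagonal blocks are close to the symbols of $\dbar \oplus \dbar^*$ and of $\frac12\Delta^2$. The system is thus elliptic, and $(\lambda,\varphi)$ is smooth by interior regularity \cite{ADN}.

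We now check definiteness. At $(\tau^0,0)$, we have $Z = \Omega$ and $T = \exp\big(i(\omega_0 + dt_0 \wedge d^ct_0)\big)$. The $(1,1)$-form $\omega_0 + dt_0 \wedge d^ct_0$ is positive, so $J_ZJ_T$ is definite. This remains true along the compact set $M$ for nearby parameters. It then holds everywhere, because $J_Z$ and $J_T$ are invariant under $\fl_\tau^\C$.

The flow of $E$ identifies $Y_\tau$ with $\R_t \times S$, where $S = \{t = 0\}$ is compact by Lemma \ref{LEM:Slice}. We conclude by Proposition \ref{PRO:Reduction}.
\end{proof}

\begin{remark}
These solutions have non-zero three-form flux. By (\ref{EQ:Flux}), the Ramond--Ramond three-form differs from $F_3$ by the product of $F$ with a $2$-form of size $O(\varepsilon)$. After division by $\varepsilon$, it converges to $d^ct_0 \wedge \Lie_W\omega_0 + 2\iota_W(\omega_0^2)$, where $W = \lim X/\varepsilon$. Where $f \neq 0$, the bivector $P$ is transversally non-degenerate, and $W$ is the Hamiltonian field of the non-constant basic function $t_0 - \frac13\log|f|$. So the limit is not zero.
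\end{remark}

We can now deduce Theorem \ref{THE:1}.

\begin{corollary}\label{COR:Conifolds}
If $\delta = \frac{n - m}{n + m}$ is positive and small enough, then $Y_{m,n}$ carries an AdS$_5$ solution with $Z = \Omega + \varepsilon\,d(z^2)$. The functions $z$ and $w$ have charge $3/2$, and $x$ and $y$ have charge $3(m + n)/4$. The ratio $\varepsilon/\sqrt\delta$ has a positive limit when $\delta \rightarrow 0$.
\end{corollary}
\begin{proof}
Take $r = 4$ and
$$
a = (1,1,-1,-1), \qquad \tau = (1 - \delta,\ -1 + \delta,\ -1 - \delta,\ 1 + \delta).
$$
The polygon $Q_\tau$ has vertices $(\pm 1,0)$ and $(-\delta,\pm 1)$. Its barycentre is therefore $(-\delta/3,0)$.

The line $\fn_\tau$ is spanned by $(1 + \delta,-1 - \delta,1 - \delta,-1 + \delta)$, which is proportional to $(n,-n,m,-m)$. We can take $\xi = \frac34(1,1,1,1)$. The value $\delta = 0$ gives the conifold, for which, up to a constant,
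$$
t_0 = \tfrac13\log\left((|z_1|^2 + |z_3|^2)(|z_2|^2 + |z_4|^2)\right).
$$
Theorem \ref{THE:Existence} applies to all small rational $\delta > 0$.

The monomials
$$
x = z_1^mz_4^n, \qquad y = z_2^mz_3^n, \qquad z = z_1z_2, \qquad w = z_3z_4
$$
give the standard toric presentation $Y_{m,n} = \widehat Y/H$, where $H \subset (\C^*)^4$ is the subgroup which fixes them. They have the stated charges, and $f = z^2$.

The group $H$ is the product of $\exp(\fn_\tau^\C)$ and a finite subgroup of $(S^1)^4$. This finite group fixes $z/w$, so it lies in $\T$ and preserves $t$ and $T$. It also fixes $zw$ and $z^2$, so it preserves $Z$. The solution therefore descends to $Y_{m,n}$.
\end{proof}

\end{document}
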